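\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sg}[1]{\ZZ^{\boxtimes #1}}
\newcommand{\og}[1]{\ZZ^{\square #1}}
\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Revolutionaries and spies: Grids are nearly spy-bad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two teams, $r$ \emph{revolutionaries} and $s$ \emph{spies}, move alternately
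along the edges of a graph $G$. The revolutionaries try to end a round with
$m$ of them on a vertex that holds no spy. Let $\sigma(G,m,r)$ be the least
number of spies able to prevent this forever; always
$\sigma(G,m,r)\le r-m+1$.

We show that grids require almost this many spies. Let $\sg d$ be the
$d$-dimensional grid with diagonal moves allowed. We prove the conjecture of
Howard and Smyth that $\sigma(\sg d,2,r)=r-2$ for $d\ge2$ and $r\ge3$. For
every fixed $m$ and $d\ge2$, we prove $\sigma(\sg d,m,r)=r-o(r)$, and the same
holds without diagonal moves. The previous lower bound in the plane was about
$\frac{3r}{2m}$. Once $d$ exceeds a constant depending only on $m$, the exact
value is $r-2m+2$ for all $r\ge 2m-1$.

For the hypercube $Q_d$, at least $r-2m+2$ spies are needed when $d\ge r$,
confirming a suggestion of Butterfield, Cranston, Puleo, West, and Zamani.
Exactly $r-m+1$ are needed when $d\ge mr^2+r$.
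\end{abstract}

\section{Introduction}

The game of Revolutionaries and Spies is played on a graph $G$ by a team of $r$
\emph{revolutionaries} against a team of $s$ \emph{spies}. In round $0$ the
revolutionaries choose vertices, after which the spies do. In every later
round, first each revolutionary and then each spy either stays put or crosses
one edge. Players may share vertices, and nothing is hidden. A \emph{meeting}
consists of at least $m$ revolutionaries on a common vertex, and it is
\emph{unguarded} when no spy is there. The revolutionaries win if some round
ends with an unguarded meeting; otherwise the spies win. We write
$\sigma(G,m,r)$ for the least number of spies that can win.

When $r\ge m$ and $G$ has enough vertices,
\[
\FL{r/m}\le\sigma(G,m,r)\le r-m+1 .
\]
Indeed, the revolutionaries can open with $\FL{r/m}$ meetings, while spies who
shadow all but $m-1$ revolutionaries guard every meeting. Butterfield,
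Cranston, Puleo, West, and Zamani~\cite{BCPWZ} call a graph \emph{spy-good} if
it always attains the lower bound, and \emph{spy-bad} (for given $m$ and $r$)
if it attains the upper bound.

The game is due to J\'ozsef Beck. Trees are spy-good, and one extra spy
suffices on unicyclic graphs~\cite{CSW}. The paper~\cite{BCPWZ} extends the
result on trees to webbed trees, constructs spy-bad split graphs, and treats
hypercubes, random graphs, and complete multipartite graphs. Mitsche and
Pra\l at~\cite{MP} obtained sharper results on random graphs.

Howard and Smyth~\cite{HS} studied the \emph{strong grid} $\sg d$, in which
distinct points of $\ZZ^d$ are adjacent when they differ by at most $1$ in each
coordinate. The path $\sg1$ is spy-good. For $d\ge2$ and $r\ge3$ they proved
\[
6\FL{r/8}\le\sigma(\sg d,2,r)\le r-2
\]
and conjectured that the upper bound is exact. For general $m$ their upper
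bound is $r-2m+2$, while their lower bound, applied to revolutionaries moving
in groups of size $\lceil m/2\rceil$, gives about $\frac{3r}{2m}$. We know of
no later improvement. These bounds leave open whether the plane behaves roughly
like a spy-good graph or roughly like a spy-bad one.

We settle both the conjecture and this question. After some preliminaries in
Section~\ref{prelim}, we prove in Section~\ref{pairs} that
\[
\sigma(\sg d,2,r)=r-2\qquad\text{for }d\ge2\text{ and }r\ge3 .
\]
We also show that $r-1$ spies are needed for $m=2$ in Beck's version of the
game in the Euclidean plane. In Section~\ref{plane} we prove that for every
fixed meeting size $m$,
\[
\sigma(\sg d,m,r)=r-o(r)\qquad\text{for }d\ge2 .
\]
The same holds for the \emph{ordinary grid} $\og d$, where a move changes only
one coordinate. Thus the spies can save only a vanishing fraction of their
number over shadowing the revolutionaries one by one, however large the
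meetings must be. In particular, $\sigma(G,m,r)$ is not bounded by a constant
multiple of $r/m$ on planar graphs of maximum degree $4$.

Section~\ref{high} gives the exact answer for every $m\ge2$ in a dimension that
does not depend on $r$:
\[
\sigma(\sg d,m,r)=r-2m+2\qquad\text{for }d\ge 8m4^m\ln m\text{ and }r\ge2m-1 .
\]
Some dependence of $d$ on $m$ is necessary, since the formula fails for large
$r$ when $d\le\log_2m$.

Section~\ref{cubes} concerns the hypercube $Q_d$. For $d\ge r$, it was shown
in~\cite{BCPWZ} that $Q_d$ is spy-bad when $m=2$ and that
$\sigma(Q_d,m,r)\ge r-39m$ in general. The authors suggested that the
revolutionaries might beat as many as $r-2m$ spies. We show that they beat
$r-2m+1$, and that $Q_d$ is spy-bad for every $m$ when $d\ge mr^2+r$.

The grid strategy of~\cite{HS} lasts at most five rounds. Ours are long, and
they rest on two ways of making the spies' decisions permanent. In
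Sections~\ref{pairs} and~\ref{high}, the revolutionaries act on rapidly
decreasing scales, so that a spy drawn away at one scale has no time to
return. In Section~\ref{plane} they run at full speed, so that a spy who falls
behind never catches up. Sections~\ref{high} and~\ref{cubes} also use
Lov\'asz's theorem on Kneser graphs, which explains the quantity $r-2m+2$.

The main question we leave open is the size of the error term in the plane for
$m\ge3$. Our proof gives no explicit rate. Proposition~\ref{upper} shows that
$r-\sigma(\sg2,m,r)\ge\FL{m^2/4}+m-1$ for large $r$, and we do not know whether
this difference stays bounded as $r$ grows. It would also be good to know the
least dimension in which the formula $r-2m+2$ holds for all $r\ge2m-1$.

\section{Threats and Simulations}\label{prelim}

Let $[n]=\{1,\dots,n\}$. We allow $r<m$, in which case $\sigma(G,m,r)=0$. A
win for the revolutionaries occurs at a finite time, so the game is determined,
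and they have a winning strategy whenever $s<\sigma(G,m,r)$. A \emph{ball} is
the set of vertices within a given integer distance of a given vertex. In
$\sg d$, distance is given by the maximum norm $\|\cdot\|$, and the balls are
the axis-parallel cubes of even side length. The following observation
underlies the lower bounds in~\cite{BCPWZ,HS,MP} as well as ours.

\begin{lem}\label{ball}
If at the end of a round some ball of radius $\rho$ contains $m$
revolutionaries and no spy, then the revolutionaries can win within $\rho$ more
rounds.
\end{lem}
\begin{proof}
They can all reach the center in $\rho$ rounds, and no spy can.
\end{proof}

Next we show that winning strategies can be played locally.

\begin{lem}\label{local}
Given $m$ and $r$, there is a positive integer $T$ such that the following
holds on $\sg2$ for all $k\le r$. If at the end of a round $k$ revolutionaries
share a vertex, and fewer than $\sigma(\sg2,m,k)$ spies are within distance
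$2T$ of it, then these revolutionaries can win within $T$ more rounds.
\end{lem}
\begin{proof}
Increasing $T$ weakens the claim, so we may fix $k$. Let
$s=\sigma(\sg2,m,k)-1$; we may assume that $s\ge0$ and that the shared vertex
is the origin. Suppose first that $s$ spies also start at the origin. The
revolutionaries walk to the opening position of a winning strategy, regard the
locations of the spies at that moment as their initial placement, and win.
There are finitely many options at each turn, so by K\"onig's Lemma this takes
at most some fixed number $T$ of rounds.

Now consider a position as in the statement. Spies farther than $2T$ from the
origin cannot interfere in $T$ rounds. Replace each other spy, $t$ rounds
later, by an imaginary spy whose coordinates are those of the real spy
truncated to $[-t,t]$. The imaginary spies start at the origin and move
legally, and there are at most $s$ of them. The revolutionaries beat them at
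some time $t\le T$, with a meeting in $[-t,t]^2$. A real spy at that meeting
would coincide with its imaginary spy, so there is none.
\end{proof}

As in~\cite{HS}, distant groups can play independently.

\begin{cor}\label{super}
$\sigma(\sg2,m,a+b)\ge\sigma(\sg2,m,a)+\sigma(\sg2,m,b)$.
\end{cor}
\begin{proof}
Start groups of sizes $a$ and $b$ on two vertices more than $4T$ apart. With
fewer spies than the sum, Lemma~\ref{local} applies to one of the groups.
\end{proof}

An induced subgraph $H$ of $G$ is a \emph{retract} of $G$ if some map
$V(G)\to V(H)$ fixes $V(H)$ and sends adjacent vertices to equal or adjacent
vertices. In that case $\sigma(G,m,r)\ge\sigma(H,m,r)$; see
\cite[Section~4]{BCPWZ}.

\begin{lem}\label{compare}
If $d\ge2$ and $G\in\{\sg d,\og d\}$, then
$\sigma(G,m,r)\ge\sigma(\sg2,m,r)$.
\end{lem}
\begin{proof}
A coordinate plane is a retract of $G$, so only $G=\og2$ needs an argument.
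The revolutionaries simulate one round on $\sg2$ by two rounds on $\og2$. A
revolutionary imagined at $(a,b)$ stands at $(a+b,a-b)$, and a spy standing at
$(x,y)$ is imagined at $(\FL{(x+y)/2},\FL{(x-y)/2})$. Every imagined move of a
revolutionary can be made in two real moves, and two real moves of a spy yield
a legal imagined move. A spy standing at $(a+b,a-b)$ is imagined at $(a,b)$, so
an imagined unguarded meeting is a real one.
\end{proof}

The upper bounds that we need come from the order-statistic strategy of Howard
and Smyth~\cite{HS}, who gave the case $q=1$ below.

\begin{prop}\label{upper}
If $q\ge1$ and $r\ge(q+1)m-1$, then
$\sigma(\sg d,m,r)\le r-(q+1)m+1+q^d$. In particular,
$\sigma(\sg d,m,r)\le r-2m+2$ for $r\ge2m-1$.
\end{prop}
\begin{proof}
Shadow all but $(q+1)m-1$ of the revolutionaries. For each
$(i_1,\dots,i_d)\in[q]^d$, keep one more spy at the point whose $j$th
coordinate is the $(i_jm)$th smallest $j$th coordinate among the unshadowed
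revolutionaries. Order statistics change by at most $1$ per round, so these
spies move legally. If $m$ unshadowed revolutionaries meet, then in each
coordinate their common value fills $m$ consecutive ranks. One of these ranks
lies in $\{m,2m,\dots,qm\}$, so the meeting is guarded.
\end{proof}

Taking $q=2$ beats $r-2m+2$ when $2^d\le m$. Taking $d=2$ and $q=\FL{m/2}$
yields the bound $r-\FL{m^2/4}-m+1$.

\section{Meetings of Size 2}\label{pairs}

In this section $m=2$, and we play on $\sg2$. For a vertex $p=(x,y)$, let
\[
\NW(p)=\{(x',y'):x'\le x,\ y'\ge y\},
\]
and define $\NE(p)$, $\SW(p)$, and $\SE(p)$ analogously. These are the
\emph{quadrants} at $p$.

To make an induction work, we consider two variants along with the game itself.
They model a small group of revolutionaries who have allies far away. A distant
ally turns an empty quadrant into a win. A distant spy cannot guard the group's
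own meetings, but can still occupy its quadrants.

\begin{defin}
A \emph{west sentry} is an opponent located at a point $(-\infty,y)$ with
$y\in\ZZ$, who may change $y$ by at most $1$ on each turn of the spies. It
guards no meetings, but it belongs to the quadrants whose defining inequalities
it satisfies. South, east, and north sentries are defined in the same way. The
revolutionaries \emph{expose} $\NW$ if a round ends with a revolutionary at a
vertex $p$ such that $\NW(p)$ contains no spy and no sentry, and similarly for
the other directions.

Each of the following games has $n$ revolutionaries, who win if they make an
unguarded meeting.
\begin{description}
\item[$\cA_n$ $(n\ge3)$:] There are $n-3$ spies.
\item[$\cB_n$ $(n\ge1)$:] There are $n-1$ spies. The revolutionaries also win
by exposing $\NW$ or $\SE$.
\item[$\cC_n$ $(n\ge2)$:] There are $n-2$ spies, a west sentry, and a south
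sentry. The revolutionaries also win by exposing $\NW$, $\SW$, or $\SE$.
\end{description}
\end{defin}

\begin{lem}\label{three}
In each of these games, revolutionaries who start at the origin can win within
a number of rounds depending only on $n$, wherever their opponents start.
\end{lem}
\begin{proof}
We use induction on $n$. The games $\cB_1$, $\cC_2$, and $\cA_3$ have no spies
and are won at once. Consider any other game. Let $T$ bound the time needed for
all the games with fewer revolutionaries, and hence also for their reflections.
Let $\ell=2T+1$.

The strategy has two phases. In Phase~1, one or two \emph{scouts} walk $\ell$
steps diagonally, while the other revolutionaries, called the \emph{core}, wait
at the origin. In Phase~2, the scouts wait and the core plays a smaller game
for at most $T$ rounds, thereby staying in $[-T,T]^2$. We use two facts.

First, if a coordinate of an opponent is at least $\ell$ when Phase~2 begins,
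then it exceeds $T$ throughout Phase~2, and symmetrically for coordinates at
most $-\ell$. A spy with such a coordinate cannot guard a meeting of the core.
Moreover, a spy starting with $x\le-\ell$ lies in the same quadrants at core
revolutionaries as a west sentry with the same $y$-coordinate. The same applies
in the other three directions.

Second, suppose that a quadrant at a core revolutionary $p$ contains a scout
and no spy. The ball of radius $\ell+T$ that lies in this quadrant and has a
corner at $p$ contains the scout. By Lemma~\ref{ball}, the revolutionaries win
within $\ell+T$ more rounds. In this situation we say that they \emph{win with
the scout}.

\medskip
\emph{The game $\cA_n$.} Scouts walk to $(-\ell,\ell)$ and $(\ell,-\ell)$. The
core plays $\cB_{n-2}$ against all $n-3$ spies. It either makes an unguarded
meeting or exposes $\NW$ or $\SE$, and in the latter case it wins with a scout.

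\medskip
\emph{The game $\cB_n$.} A scout walks to $b=(-\ell,-\ell)$. Unless the
revolutionaries have won, Phase~1 ends with spies $z_1\in\NW(b)$ and
$z_2\in\SE(b)$. Thus $z_1$ has $x\le-\ell$, and $z_2$ has $y\le-\ell$.

If $z_1=z_2$, then during Phase~2 this spy lies in no $\NW$ or $\SE$ quadrant
at a core revolutionary. The core plays $\cB_{n-1}$ against the other $n-2$
spies, and a win there is a win in $\cB_n$.

If $z_1\ne z_2$, then $n\ge3$. The core plays $\cC_{n-1}$ against the other
$n-3$ spies, with $z_1$ as the west sentry and $z_2$ as the south sentry. An
unguarded meeting or an exposure of $\NW$ or $\SE$ wins $\cB_n$. After an
exposure of $\SW$, the core wins with the scout.

\medskip
\emph{The game $\cC_n$.} A scout walks to $b=(\ell,\ell)$. Unless the
revolutionaries have won, Phase~1 ends with opponents $z_1\in\NW(b)$ and
$z_2\in\SE(b)$. Here $z_1$ is a spy or the west sentry and has $y\ge\ell$,
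while $z_2$ is a spy or the south sentry and has $x\ge\ell$.

{\bf Case 1:} \emph{$z_1$ and $z_2$ are the same spy.}
During Phase~2 this spy lies in no $\NW$, $\SW$, or $\SE$ quadrant at a core
revolutionary. The core plays $\cC_{n-1}$ against the other $n-3$ spies and the
two sentries, and a win there is a win in $\cC_n$.

{\bf Case 2:} \emph{$z_1$ and $z_2$ are distinct spies.}
Now $n\ge4$, and neither spy can guard a meeting of the core. The core wins
$\cA_{n-1}$ against the other $n-4$ spies.

{\bf Case 3:} \emph{$z_1$ and $z_2$ are both sentries.}
During Phase~2 neither sentry lies in a $\SW$ quadrant at a core revolutionary.
Against the $n-2$ spies, the core plays the reflection of $\cB_{n-1}$ in which
the winning directions are $\SW$ and $\NE$. An unguarded meeting or an exposure
of $\SW$ wins $\cC_n$. After an exposure of $\NE$, the core wins with the scout.

{\bf Case 4:} \emph{One of $z_1$ and $z_2$ is a sentry, and the other is a
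spy.}
By symmetry in the line $y=x$, let $z_1$ be the west sentry. During Phase~2 it
lies in no $\SW$ or $\SE$ quadrant at a core revolutionary, and $z_2$ acts as
an east sentry. The core plays against $z_2$, the south sentry, and the other
$n-3$ spies. This is the reflection of $\cC_{n-1}$ in which the winning
directions are $\NE$, $\SE$, and $\SW$. An unguarded meeting or an exposure of
$\SE$ or $\SW$ wins $\cC_n$. After an exposure of $\NE$, the core wins with the
scout.

\medskip
In every case the revolutionaries win within $2\ell+2T$ rounds.
\end{proof}

\begin{thm}\label{conj}
If $d\ge2$ and $r\ge3$, then $\sigma(\sg d,2,r)=r-2$ and
$\sigma(\og d,2,r)\in\{r-2,r-1\}$.
\end{thm}
\begin{proof}
The revolutionaries win $\cA_r$, so $\sigma(\sg2,2,r)\ge r-2$. Apply
Lemma~\ref{compare}, Proposition~\ref{upper}, and the trivial upper bound.
\end{proof}

Beck also proposed playing in the Euclidean plane, with moves of length at most
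$1$ (see~\cite{HS}). There the induction is simpler, and the answer is
different.

\begin{prop}
In the Euclidean plane, $\sigma(\RR^2,2,r)=r-1$ for $r\ge2$.
\end{prop}
\begin{proof}
We show by induction that $r$ revolutionaries starting at a common point beat
$r-2$ spies in a bounded number of rounds. This is clear for $r=2$. Let $T$ be
the bound for $r-1$ revolutionaries.

Take an equilateral triangle $v_0v_1v_2$ and three congruent closed discs
$D_0,D_1,D_2$ with no common point, where $D_i$ contains the two vertices other
than $v_i$. (Large discs through these pairs, centered outside the respective
sides, will do.) After enlarging the picture, we may assume that the radius is
an integer and that no point of $D_0$ is within distance $2T$ of both $D_1$ and
$D_2$.

One revolutionary walks to each of $v_1$ and $v_2$, and the rest walk to $v_0$.
As in Lemma~\ref{ball}, some spy must now be in $D_0$. By symmetry, suppose
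that it is more than $2T$ from $D_1$. The $r-1$ revolutionaries in $D_1$ walk
to its center, and they beat the other $r-3$ spies before this one can
interfere.
\end{proof}

\section{Larger Meetings in the Plane}\label{plane}

We first study an auxiliary game on a path. Its players are colored, and the
spies of each color must stay spread among the revolutionaries of that color.
We then show that if a fraction $c<1$ of spies sufficed in the plane, they
would also win the auxiliary game, which is impossible.

\begin{defin}
Fix a function $f$ from the nonnegative integers to themselves such that
$f(0)=0$ and $f(k)/k\to c$, where $c<1$. The \emph{$j$-color game} is played on
the path $\ZZ$, with the usual moves, by finitely many revolutionaries and
spies. Each player has a permanent color in $[j]$. A position is \emph{dense}
if, for each color, every interval containing exactly $a$ revolutionaries of
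that color contains at least $f(a)$ spies of that color. A \emph{rainbow
meeting} consists of revolutionaries of all $j$ colors on one vertex; it is
\emph{unguarded} if no spy of any color is there. The revolutionaries win if
some round ends in a position that is not dense or has an unguarded rainbow
meeting.
\end{defin}

We build a winning team for $j+1$ colors from many copies of a team for $j$
colors. The copies make unguarded rainbow meetings again and again, while a
long train of the new color runs past them at full speed. Many of these
meetings oblige a spy of the new color to drop back along the train. Such
losses are never recovered, and density limits their total.

\begin{lem}\label{train}
For each $j\ge1$, there are positive integers $k$ and $T$ and a team of $k$
colored revolutionaries with the following property. Starting at a common
vertex, the team wins the $j$-color game within $T$ rounds against at most $ck$
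spies, however they are colored and placed.
\end{lem}
\begin{proof}
For $j=1$, take $k=T=1$; there are no spies. Now suppose that $k$, $T$, and a
team for $j$ colors are given. Call this team a \emph{squad}, and let $k_i$ be
its number of members of color $i$. Let
\[
\delta=1-\frac{ck}{\FL{ck}+1}>0 .
\]
Since $f(b)/b\to c<1$, we can fix a positive integer $b$ such that $f(b)<b$ and
\begin{equation}\label{chooseb}
12(2T+1)\,\frac{cb-f(b)}{b-f(b)}<\frac\delta3 .
\end{equation}
Let $\ell=4b$ and $\tau=(2T+1)\ell$. Let $P$ be a large integer, and let
$N=3\tau P$. Asymptotic notation refers to $P\to\infty$ with $k$, $T$, and $b$
fixed; all estimates are uniform over the choices of the spies.

The new team consists of $P$ squads and a \emph{train} of $N$ revolutionaries
of color $j+1$. Cut the interval $(0,2\tau P]$ into $P$ \emph{zones}, each of
the form $(o-\tau,o+\tau]$ with \emph{center} $o$. The revolutionaries first
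walk to the position with one squad at the center of each zone and one member
of the train on each vertex of $W=(-\tau P,2\tau P]$. Call this time $0$.

In each of the next $\tau P$ rounds, the whole train moves one step to the
right. At time $t$ it occupies $W+t$, which includes all the zones. We divide
these rounds into $P$ \emph{epochs} of $\tau$ rounds. Each squad begins and
ends every epoch at the center of its zone. It stays there unless told
otherwise in Step~2.

Suppose that at most $c(kP+N)$ spies survive until time $\tau P$. We will reach
a contradiction when $P$ is large, which proves the lemma. Call a spy
\emph{new} if its color is $j+1$, and \emph{old} otherwise. By density, there
are at least $f(N)=cN-o(P)$ new spies and at least
$\sum_i f(k_iP)=ckP-o(P)$ old spies. Hence their numbers satisfy
\begin{equation}\label{counts}
s_{\rm old}\le ckP+o(P)\qquad\text{and}\qquad s_{\rm new}\le cN+o(P).
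\end{equation}

\medskip
{\bf Step 1:} \emph{Each epoch has many favorable zones.}
A \emph{block} is an interval $(ib,(i+1)b]$ with $i\in\ZZ$. It is \emph{full}
if each of its vertices holds a new spy. A zone is \emph{favorable} for an
epoch if, when the epoch begins, it contains at most $ck$ old spies and no full
block.

By~\eqref{counts}, the number of zones with at least $\FL{ck}+1$ old spies is
at most $(1-\delta+o(1))P$. When an epoch begins, the train occupies exactly
$N/b=12(2T+1)P$ blocks. By density, each contains at least $f(b)$ new spies. If
$J$ of them are full, then $s_{\rm new}\ge(N/b)f(b)+J(b-f(b))$.
By~\eqref{counts} and~\eqref{chooseb},
\[
J\le\frac Nb\cdot\frac{cb-f(b)}{b-f(b)}+o(P)\le\frac{\delta P}3+o(P).
\]
Each zone is a union of such blocks. Hence for large $P$ at least $\delta P/2$
zones are favorable for each epoch.

\medskip
{\bf Step 2:} \emph{Each favorable zone produces a stall.}
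A \emph{stall at $v$} is a turn of one new spy that ends at $v$ and does not
start at $v-1$. We show that the squad in a favorable zone can force a stall at
some vertex of that zone during the epoch. In this step, time is measured from
the start of the epoch.

Let $o$ be the center of the zone. For $q\in\ZZ$, let \emph{cell $q$} be the
interval $[o+q\ell-2b,\,o+q\ell+2b)$. The squad plays its winning strategy in
an imagined $j$-color game, using $\ell$ real rounds for each imagined round.
A member imagined at $q$ stands at $o+q\ell$. The imagined spies are the at
most $ck$ old spies who begin the epoch in the zone, and a spy in cell $q$ is
imagined at $q$. These spies make legal imagined moves.

The imagined game lasts at most $T$ rounds, during which the squad stays in the
cells $q$ with $|q|\le T$. Any old spy in one of these cells at a time at most
$T\ell$ began the epoch within distance $2T\ell+2b<\tau$ of $o$, so it is among
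the imagined spies. No other squad enters the zone. Since the real position is
always dense, so is the imagined one. The squad therefore wins by an unguarded
rainbow meeting. That is, at some time $t_0\le T\ell$ it has members of all
colors in $[j]$ on a vertex $p=o+q\ell$ with $|q|\le T$, and cell $q$ contains
no old spy.

The squad waits for $2b-1$ rounds and then returns to $o$, arriving before the
epoch ends. At each time $t$ with $t_0\le t<t_0+2b$, no old spy can have
reached $p$, and a member of the train is on $p$. The spies survive, so a new
spy is on $p$ at each of these $2b$ times.

Suppose that no stall occurs in the zone during the epoch. Tracing backward,
the new spy on $p$ at time $t$ began the epoch on $p-t$. The vertices visited
in this argument all lie in the zone, since $p-t>o-2T\ell-2b>o-\tau$. Thus new
spies began the epoch on $2b$ consecutive vertices of the zone. These vertices
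include a block, contradicting that the zone is favorable.

\medskip
{\bf Step 3:} \emph{There are few stalls.}
Time is again measured from time $0$. Fix $w\in W$, and let $A_w(t)$ be the
number of new spies on vertices at most $w+t$ at time $t$. No spy moves right
faster than the train, so a spy counted at one time is counted at all later
times. A spy that stalls at $w+t$ in round $t$ is counted by $A_w(t)$ but not
by $A_w(t-1)$.

Let $a$ be the number of elements of $W$ that are at most $w$. At every time,
density on the two sides of $w+t$ yields
\[
f(a)\le A_w(t)\le s_{\rm new}-f(N-a).
\]
Since $f(n)/n\to c$, we have $\max_{0\le n\le N}|f(n)-cn|=o(P)$.
By~\eqref{counts}, the two bounds differ by $o(P)$, uniformly in $w$. Hence
over all rounds $t$ there are only $o(P)$ stalls at $w+t$. Every stall in a
zone has this form for some $w\in W$, so the zones see $N\cdot o(P)=o(P^2)$
stalls in total. Steps~1 and~2 provide at least $\delta P^2/2$ of them, a
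contradiction.
\end{proof}

In the plane, we obtain colors by assigning the revolutionaries to different
rows. If they keep running north, then the spies are eventually unable to
change rows.

\begin{thm}\label{asymp}
Fix $m$ and $d\ge2$. If $G\in\{\sg d,\og d\}$, then $\sigma(G,m,r)=r-o(r)$ as
$r\to\infty$.
\end{thm}
\begin{proof}
By Lemma~\ref{compare} and the trivial upper bound, it suffices to consider
$G=\sg2$. Let $f(k)=\sigma(\sg2,m,k)$. By Corollary~\ref{super} and Fekete's
Lemma, $f(k)/k$ converges to $c=\sup_k f(k)/k$, and $c\le1$. Suppose that
$c<1$. Take the team given by Lemma~\ref{train} for this function $f$ and $m$
colors, and let $r$ be its size. Fix a winning strategy on $\sg2$ for $f(r)$
spies against $r$ revolutionaries, and note that $f(r)\le cr$. We will defeat
this strategy.

Let $T$ be given by Lemma~\ref{local} for $m$ and $r$, and let $H=6T$ and
$U=mH$. The revolutionaries of color $i$ start at $(0,iH)$. Call a finite play
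\emph{northbound} if the spies follow their strategy and every revolutionary
increases its $y$-coordinate in every round. In such a play, color $i$ is in
row $t+iH$ at time $t$. Horizontal motion is unrestricted, since diagonal moves
are allowed.

Define the \emph{level} of a spy at $(x,y)$ at time $t$ to be
\[
\FL{\frac{y-t}{H}+\frac12},
\quad\text{truncated to the range }\{0,1,\dots,m+1\}.
\]
A spy cannot increase $y-t$, so levels never increase. Choose a northbound play
that minimizes the sum of the levels at its end. In every northbound
continuation of this play, the level of each spy remains constant. Give color
$i$ to the spies of level $i$, for $i\in[m]$, and leave the other spies
uncolored.

Continuing northbound, the revolutionaries gather in column $0$. They then play
their winning strategy in an imagined $m$-color game, using $U$ northbound
rounds for each imagined round. A revolutionary imagined at $q$ stands in
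column $qU$. A colored spy is imagined at $q$ if its $x$-coordinate lies in
$[qU-U/2,\,qU+U/2)$. There are at most $cr$ colored spies, and their imagined
moves are legal. Hence the revolutionaries win the imagined game, in one of two
ways.

{\bf Case 1:} \emph{The imagined position is not dense.}
Some interval $[a,b]$ contains exactly $k$ revolutionaries and fewer than
$f(k)$ spies of some color $i$. Continuing northbound for $(b-a)U/2$ rounds,
these $k$ revolutionaries gather at a vertex $v$ in column $(a+b)U/2$. Consider
a spy that is now within distance $2T$ of $v$. Since $2T<H/2$, it has level
$i$, and hence color $i$. When the gathering began, its $x$-coordinate was in
$[aU-2T,\,bU+2T]$. Since $2T<U/2$, it was then imagined in $[a,b]$. Thus fewer
than $f(k)$ spies are within distance $2T$ of $v$, and the revolutionaries win
by Lemma~\ref{local}.

{\bf Case 2:} \emph{There is an unguarded rainbow meeting at $q$.}
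At the current time $t$, there are revolutionaries at $(qU,t+iH)$ for all
$i\in[m]$. They lie in the ball of radius $(m-1)H/2$ centered at
$(qU,\,t+(m+1)H/2)$. A spy in this ball would have a level in $[m]$, and it
would be imagined at $q$ because $(m-1)H/2<U/2$. Hence the ball contains no
spy, and the revolutionaries win by Lemma~\ref{ball}.

In both cases the spies' strategy fails. We conclude that $c=1$.
\end{proof}

By Lemma~\ref{local} and the proof of Lemma~\ref{compare}, for given $m$ and
$r$ the revolutionaries need only a bounded region. Confining the spies to that
region cannot help them. Thus the lower bounds in Theorems~\ref{conj}
and~\ref{asymp} hold also on all sufficiently large finite square grids.

\section{Grids of Higher Dimension}\label{high}

A family of sets is \emph{intersecting} if no two of its members are disjoint.
We use the determination of the chromatic number of Kneser graphs in the
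following form.

\begin{thm}[Lov\'asz~\cite{L}]\label{kneser}
If $n\ge2m-1$, then the $m$-subsets of an $n$-set cannot be covered by
$n-2m+1$ intersecting families.
\end{thm}

Our plan is to place the revolutionaries so that each spy can respond only to
an intersecting family of threatened meetings. Keeping the dimension
independent of $r$ requires working with a bounded number of revolutionaries at
a time. Throughout this section, $m\ge2$ and $h=m^4$.

\begin{lem}\label{signs}
If $d\ge8m4^m\ln m$, then there are $\omega_1,\dots,\omega_h\in\{-1,1\}^d$ with
the following property. For any disjoint $A,B\subseteq[h]$, each of size at
most $m$, some coordinate is $-1$ in $\omega_a$ for all $a\in A$ and is $1$ in
$\omega_b$ for all $b\in B$.
\end{lem}
\begin{proof}
It suffices to consider $|A|=|B|=m$. For independent uniformly random vectors,
the probability that some pair $(A,B)$ fails is at most
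$h^{2m}(1-4^{-m})^d<m^{8m}e^{-d/4^m}\le1$.
\end{proof}

The next lemma is a weak form of the fact that large intersecting families are
stars~\cite{HM}. Finding such a color class in a coloring of a Kneser graph and
deleting it along with its center is a known reduction; see~\cite{ABBCI,KK}.
Here we carry out that reduction during play.

\begin{lem}\label{star}
Let $\cF$ be an intersecting family of $m$-subsets of an $h$-set, with
$|\cF|>\binom hm/h$. There is an element $v$ such that every set of at most $m$
elements not containing $v$ is disjoint from some member of $\cF$.
\end{lem}
\begin{proof}
A fixed member of $\cF$ meets all members, so one of its elements $v$ lies in
at least $|\cF|/m$ members. We have
\[
\frac{|\cF|}m>\frac{h-1}{m^2(m-1)}\binom{h-2}{m-2}\ge m\binom{h-2}{m-2}.
\]
If $v\notin B$ and $|B|\le m$, then at most $m\binom{h-2}{m-2}$ members contain
$v$ and meet $B$.
\end{proof}

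\begin{thm}\label{exact}
If $m\ge2$, $d\ge8m4^m\ln m$, and $r\ge2m-1$, then
$\sigma(\sg d,m,r)=r-2m+2$.
\end{thm}
\begin{proof}
By Proposition~\ref{upper}, it suffices to beat $r-2m+1$ spies. Number the
revolutionaries $1,\dots,r$, start them all at the origin, and let
$\ell_i=5^{r-i}$. Play proceeds in $r$ stages. In stage $i$, revolutionary $i$
walks in $\ell_i$ rounds to $\ell_i\omega$, where $\omega$ is one of the vectors
from Lemma~\ref{signs}, and then stays there. The stages after stage $i$ take
fewer than $\ell_i/4$ rounds in total.

A revolutionary is \emph{active} from the end of its walk until we declare it
\emph{retired}. We will also retire spies; this is only bookkeeping. Each stage
will begin with fewer than $h$ active revolutionaries, so we can choose $\omega$
to differ from the vectors of all active revolutionaries.

For an $m$-set $A$ of active revolutionaries with least element $a$, we define
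a ball $Q(A)$ of radius $\ell_a$, one coordinate at a time. If coordinate $j$
of revolutionary $a$ is positive, use the interval $[\mu,\mu+2\ell_a]$, where
$\mu$ is the least $j$th coordinate in $A$. Otherwise use $[\mu-2\ell_a,\mu]$,
where $\mu$ is the greatest $j$th coordinate in $A$. The ball $Q(A)$ contains
all of $A$, and the definition gives two further properties.
\begin{enumerate}
\item[(1)] Every point of $Q(A)$ has norm at most $3\ell_a$.
\item[(2)] Suppose that $A\cap[i]$ is nonempty and that all its members are
positive in coordinate $j$. Then coordinate $j$ is at least $-\ell_i/5$
throughout $Q(A)$, and it is at least $\ell_i$ if $A\subseteq[i]$. The same
holds with signs reversed.
\end{enumerate}

A spy \emph{watches} $A$ if it lies in $Q(A)$. By Lemma~\ref{ball}, we may
assume that at the end of each stage every $m$-set of active revolutionaries is
watched. Consider the end of stage $i$. By~(2) and Lemma~\ref{signs}, a spy
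watching such a set has norm at least $\ell_i$, and disjoint sets have disjoint
balls. Thus the sets watched by any one spy form an intersecting family.

Whenever a stage $i$ ends with $h$ active revolutionaries, we retire some
players. Let $Z$ be the set of unretired spies that watch some $m$-set of
active revolutionaries.

{\bf Case 1:} $|Z|\ge h$. Retire all active revolutionaries and all of $Z$.

{\bf Case 2:} $|Z|<h$. We show below that retired spies watch no active
$m$-sets. Hence some $z\in Z$ watches a family $\cF$ of more than
$\binom hm/h$ such sets. Retire $z$ and the revolutionary $v$ given by
Lemma~\ref{star}.

We claim that a spy $z$ retired at the end of stage $i$ does not watch any
$m$-set $A'$ that is active after this retirement, whether at that moment or at
the end of a later stage. Let $B=A'\cap[i]$. If $B$ is empty, then by~(1) all
points of $Q(A')$ have norm at most $3\ell_i/5$. The norm of $z$ was at least
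$\ell_i$ and still exceeds $3\ell_i/4$, so $z\notin Q(A')$.

If $B$ is nonempty, then $z$ was retired in Case~2, and $B$ is a set of
revolutionaries other than $v$ who were active at that time. By
Lemma~\ref{star}, $z$ then watched a set $A$ disjoint from $B$. By
Lemma~\ref{signs}, some coordinate $j$ is negative on $A$ and positive on $B$.
By~(2), coordinate $j$ of $z$ was at most $-\ell_i$, so it is still less than
$-3\ell_i/4$. Also by~(2), coordinate $j$ is at least $-\ell_i/5$ throughout
$Q(A')$. Again $z\notin Q(A')$. This proves the claim, and by induction on the
stages it justifies Case~2.

After stage $r$ and any retirements that follow it, let $n$ be the number of
active revolutionaries. We have retired $r-n$ revolutionaries and at least as
many spies. Hence at most $n-2m+1$ spies are unretired; in particular,
$n\ge2m-1$. Each of them watches an intersecting family of $m$-sets of active
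revolutionaries, and the retired spies watch none. By Theorem~\ref{kneser},
some such set is not watched, and the revolutionaries win by Lemma~\ref{ball}.
\end{proof}

\section{Hypercubes}\label{cubes}

The hypercube $Q_d$ has vertex set $\{0,1\}^d$, and distance is the number of
differing coordinates. Our first bound uses the opening position
of~\cite{BCPWZ}, with Theorem~\ref{kneser} in place of their probabilistic
argument.

\begin{thm}\label{cubeone}
If $d\ge r\ge2m-1$, then $\sigma(Q_d,m,r)\ge r-2m+2$.
\end{thm}
\begin{proof}
Revolutionary $i$ starts at the $i$th unit vector. For an $m$-set
$A\subseteq[r]$, the ball of radius $m-1$ centered at the incidence vector of
$A$ contains the revolutionaries in $A$. By Lemma~\ref{ball}, it must contain a
spy. The centers for disjoint sets are at distance $2m$, so their balls are
disjoint. Each spy therefore serves an intersecting family, and
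Theorem~\ref{kneser} applies.
\end{proof}

With more room, linear algebra gives the exact value. The proof uses two
standard devices: choosing a submatrix of maximum determinant, and rounding a
vertex of a polytope in the manner of Beck and Fiala~\cite{BF}.

\begin{thm}\label{cubetwo}
If $r\ge m$ and $d\ge mr^2+r$, then $\sigma(Q_d,m,r)=r-m+1$.
\end{thm}
\begin{proof}
We show how to beat $r-m$ spies. Let $L=mr+1$, and choose disjoint sets
$X_1,\dots,X_r$ of $L$ coordinates each. Revolutionary $i$ starts at the
incidence vector $x_i$ of $X_i$. For a spy starting at $z$, let
$\bar z=(\langle z,x_1\rangle,\dots,\langle z,x_r\rangle)\in\RR^r$.

There is an $r\times m$ matrix $M$ of rank $m$ whose columns are orthogonal to
all $r-m$ vectors $\bar z$. Choose a set $A$ of $m$ rows for which the square
submatrix $M_A$ has determinant of largest absolute value. By Cramer's Rule,
all entries of $MM_A^{-1}$ lie in $[-1,1]$, and its rows in $A$ form an
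identity matrix. The average $w$ of its columns lies in $[-1,1]^r$, is
orthogonal to each $\bar z$, and has $w_i=1/m$ for $i\in A$.

Consider the polytope of vectors $q\in[-1,1]^d$ such that
\[
\langle q,z\rangle=0\ \text{ for each spy }z
\qquad\text{and}\qquad
\langle q,x_i\rangle=L/m\ \text{ for }i\in A .
\]
It contains $\sum_iw_ix_i$, so it has a vertex. There are $r$ equations, so
this vertex has at most $r$ coordinates outside $\{-1,1\}$. Round each of them
to a nearest element of $\{-1,1\}$, obtaining $q'$. The entries of $x_i-z$ lie
in $\{-1,0,1\}$, so for $i\in A$ and each spy $z$,
\[
\langle q',x_i\rangle-\langle q',z\rangle\ge L/m-r>0 .
\]
Let $p$ be the vertex of $Q_d$ having $1$ exactly where $q'$ does, and let
$|p|$ be its number of ones. The distance from $p$ to any vertex $y$ is
$|p|-\langle q',y\rangle$. Hence every revolutionary in $A$ is closer to $p$
than every spy is, and Lemma~\ref{ball} applies.
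\end{proof}

Since $Q_d$ is a retract of $\og d$, Theorems~\ref{cubeone} and~\ref{cubetwo}
hold for the ordinary grid as well. In sufficiently high dimension, the
ordinary grid thus requires $r-m+1$ spies, while the strong grid requires
$r-2m+2$.

\end{document}
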